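\documentclass[10pt,twocolumn,amsmath,amssymb,aps,physrev,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Deriving Tsallis Entropy and Its Composition Law from Undeformed Postulates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tsallis entropy was recently obtained by postulating that numbers of microstates combine through the $q$-product and that entropy is additive. Here both rules are derived from postulates containing no deformation parameter. Systems are correlated by an unspecified universal rule, and the entropy of a composite is an unspecified function of the entropies of its parts, also in the presence of a third system. Neither trace form, differentiability nor independence is assumed. The entropy must then be an increasing function of $S_q$ with $0<q\le1$, and $S_q$ is its additive scale. Every such $q$ is realized by translation-invariant chains, with any one-site distribution, on which $S_q$ is exactly additive for blocks of every length. The zeroth law follows with linear averages.
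\end{abstract}

\maketitle

\section{Introduction}

Two basic formulas of equilibrium statistics came from functional equations. Maxwell \cite{Maxwell} found the Gaussian velocity law by combining isotropy with the independence of the components. Planck \cite{Planck} found $S=k_B\ln W$ by requiring that the numbers of microstates of independent systems multiply while their entropies add. In both arguments, the function that comes out is absent from the assumptions.

For correlated systems the best known alternative is the Tsallis entropy \cite{Tsallis88}. With $k_B=1$,
\begin{equation}\label{Sq}
S_q(p)=\frac{Z_q(p)-1}{1-q},\qquad Z_q(p)=\sum_i p_i^{\,q},
\end{equation}
and $S_1=-\sum_ip_i\ln p_i$. For $W$ equiprobable states it equals $\ln_qW=(W^{1-q}-1)/(1-q)$, a function whose inverse is denoted by $e_q$. Lima and Benetti \cite{LB} have carried Planck's argument over to this case. They obtain $S\propto\ln_qW$, for differentiable $S(W)$, from two postulates:
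\begin{description}
\item[P1* ($q$-product of microstates)]
\begin{equation}\label{P1}
W_{12}=e_q(\ln_qW_1+\ln_qW_2).
\end{equation}
\item[P2* (Additivity)]
\begin{equation}\label{P2}
S(W_{12})=S(W_1)+S(W_2).
\end{equation}
\end{description}

Two questions remain. The first is why $\ln_q$ should appear in (\ref{P1}). With another increasing function and its inverse in that place, the argument would return that function. The second is whether joint probabilities obeying (\ref{P1}) exist for arbitrary systems and for any number of them.

The aim of this letter is to answer both. We treat the entropy, the correlation between the systems and the composition law of the entropies as three unknowns. We prove that they are compatible only if the entropy is an increasing function of $S_q$ with $0<q\le1$, for all distributions and not only uniform ones. Equations (\ref{P1}) and (\ref{P2}) then become consequences, with $W$ an effective number of states. We also construct the required joint probabilities for every $q$ in this range and every system size.

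\section{Deformed Composition Rules}

We first recall what is known. Axiomatic derivations of $S_q$ such as \cite{Daroczy,Abe} build the exponent $q$ into a chain rule. Enciso and Tempesta \cite{ET} avoid this by asking only that the entropy of two \emph{independent} systems be a function of their entropies. They assume a trace form $\sum_ig(p_i)$, or a function of one, with $g$ smooth. Bom and Bessa \cite{BB} have recently obtained $S_q$ with $0<q\le1$ from continuous, unbounded trace forms, testing only products with two uniform systems. Both works keep the trace structure and independence, under which $S_q$ is not additive for $q\ne1$.

A second line of work takes $S_q$ as given and looks for correlations that make it additive. Tsallis \cite{Tsallis04} found them for two binary systems, and he and Sato \cite{ST} also treated three. The case of $N$ general systems with $0<q<1$ was left open in \cite{Tsallis04}, where the $q$-product (\ref{P1}) of Refs.~\cite{NMW,Borges} was conjectured to count the allowed states asymptotically. The exactly additive model of Tsallis, Gell-Mann and Sato \cite{TGS} stops at a finite size $N_{\max}$. Their other discrete models, and the spin chains of \cite{CT,Ruseckas}, are extensive only asymptotically. Gaussian vectors with additive total entropy exist in each fixed dimension \cite{VP}.

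We shall often use one identity. If a system $E$ has distribution $w$, and $A$ has distribution $p^e$ when $E$ is in state $e$, then (\ref{Sq}) gives
\begin{equation}\label{chain}
S_q(AE)=S_q(E)+\sum_ew_e^{\,q}\,S_q(p^e).
\end{equation}
For $q>1$, concavity bounds the last sum by $(\max_ew_e)^{q-1}S_q(A)$. This is the known subadditivity \cite{Daroczy}, and it is strict unless one system is deterministic. Thus no joint distribution of two nontrivial systems makes $S_q$ additive for $q>1$, although (\ref{P1}) can be written down there.

\section{Undeformed Postulates and Tsallis Entropy}

A distribution is a finite list of nonnegative numbers of sum one. A \emph{refinement} of a list is obtained by splitting entries, and it is \emph{proper} if some entry acquires two positive parts. A \emph{coupling} of $p$ and $r$ is a joint distribution with these marginals. Our postulates are the following.
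\begin{description}
\item[C0 (Regularity)]
$S(p)$ is continuous for each fixed length of $p$, ignores order and zero entries, and increases strictly under proper refinement. Also $S(1)=0$.
\item[C1 (Universal correlation)]
Some rule assigns a coupling $\Gamma(p,r)$ to every pair of distributions. If $A$ and $B$ have distributions $p^e$ and $r^e$ when a third system $E$ is in a state $e$ of probability $w_e$, the composite has distribution
\begin{equation}\label{C1}
P(a,e,b)=w_e\,\Gamma(p^e,r^e)_{ab}.
\end{equation}
\item[C2 (Composability)]
There is a function $\Phi$ such that, for all $w$, $p^e$ and $r^e$,
\begin{equation}\label{C2}
S(AEB)=\Phi\big(S(AE),S(EB),S(E)\big).
\end{equation}
\end{description}
No regularity is required of $\Gamma$ or $\Phi$. Postulate \textbf{C1} says that the way $A$ and $B$ correlate in given surroundings does not depend on how likely those surroundings were. The Boltzmann--Gibbs theory has $\Gamma(p,r)=p\otimes r$ and $\Phi(a,b,e)=a+b-e$. Compared with \cite{ET,BB}, we drop trace form and independence but ask for composability relative to $E$, so neither set of hypotheses contains the other.

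One instance of (\ref{C2}) does not involve $\Gamma$. Let $E$ have distribution $(\alpha_0,\beta_0)$, divided into two sublists with refinements $\alpha$ and $\beta$. Let $A$ carry out the splitting on the states in $\alpha_0$ and be deterministic on the others, and let $B$ do the reverse. A coupling with a deterministic marginal is unique, so
\begin{equation}\label{disj}
S(\alpha,\beta)=\Phi\big(S(\alpha,\beta_0),S(\alpha_0,\beta),S(\alpha_0,\beta_0)\big).
\end{equation}

\emph{Step 1: the additive case.} Suppose first that
\begin{equation}\label{add}
S(AEB)=S(AE)+S(EB)-S(E).
\end{equation}
Appendix \ref{appA} deduces from (\ref{disj}) that $S(p)=\sum_ig(p_i)$, with $g$ continuous on $[0,1]$ and $g(0)=g(1)=0$.

Take $w=(t,1-t)$. In the second state let $A$ and $B$ be deterministic. In the first let them have distributions $(\mu,1-\mu)$ and $(\nu,1-\nu)$, with $0<\mu,\nu<1$, and let $\pi$ be the coupling assigned by $\Gamma$. Then (\ref{add}) becomes the functional equation
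\begin{equation}\label{FE}
g(t)+\sum_jc_j\,g(a_jt)=0,\qquad 0\le t\le1 .
\end{equation}
The $a_j\in(0,1)$ are the nonzero entries of $\pi$, with $c_j=1$, and the numbers $\mu,1-\mu,\nu,1-\nu$, with $c_j=-1$. For the product rule, equations of this kind go back to \cite{CM}. Here $\pi$ is unknown, but it does not depend on $t$.

The Mellin transform
\begin{equation}
M(s)=\int_0^1g(t)\,t^{-s-1}dt
\end{equation}
is holomorphic for $\mathrm{Re}\,s<0$, where $|M|\le\max|g|/|\mathrm{Re}\,s|$. Transforming (\ref{FE}) gives $D(s)M(s)=K(s)$, with
\begin{align}
D(s)&=1+\sum_jc_j\,a_j^{\,s},\label{D}\\
K(s)&=\sum_jc_j\int_{a_j}^1g(u)\Big(\frac{a_j}{u}\Big)^{s}\frac{du}{u}.
\end{align}
Both are entire of exponential type. Moreover, $K$ is bounded for $\mathrm{Re}\,s\ge0$, and $D\to1$ uniformly as $\mathrm{Re}\,s\to+\infty$. Hence $M$ continues meromorphically to the plane. Since $M$ does not depend on $(\mu,\nu)$, a pole of $M$ is a zero of at least the same order of \emph{every} $D$.

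There is no pole on the imaginary axis, because
\begin{equation}
\delta\,|M(i\tau-\delta)|\le\delta\int_0^1|g(t)|\,t^{\delta-1}dt\to|g(0)|=0
\end{equation}
as $\delta\downarrow0$. Appendix \ref{appB} proves that, whatever $\Gamma$ is, a common zero of all the $D$ with $\mathrm{Re}\,s>0$ lies in the real interval $(0,1]$.

To count these zeros, take two fair coins, $\mu=\nu=1/2$. Their coupling has entries $(1\pm\rho)/4$, each twice, where $\rho$ is the correlation coefficient. For $s>0$,
\begin{equation}\label{coin}
2^sD(s)=2^s-4+2\Big(\frac{1+\rho}{2}\Big)^{s}+2\Big(\frac{1-\rho}{2}\Big)^{s}.
\end{equation}
This function has a positive second derivative and vanishes at $s=1$. It has at most two zeros, counted with multiplicity. So $M$ has at most simple poles at $1$ and at one point $q\in(0,1)$, or else at most a double pole at $1$.

Let $R$ be the sum of the principal parts of $M$. The function $M-R$ is entire. It is a quotient of entire functions of finite order, so it has finite order by Hadamard's theorem. It is bounded for $\mathrm{Re}\,s\le-1$ and for large $\mathrm{Re}\,s$, and the Phragm\'en--Lindel\"of principle \cite{Titchmarsh} bounds it on the strip in between. It is therefore constant, and it tends to zero as $s\to-\infty$. Thus $M=R$.

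The transforms of $t^q$ and $t\ln t$ are $1/(q-s)$ and $-1/(1-s)^2$, and a continuous function on $[0,1]$ is fixed by its moments. Hence $g=at+bt^q$ or $g=at+bt\ln t$. With $g(1)=0$ and \textbf{C0}, we conclude that (\ref{add}) implies
\begin{equation}\label{step1}
S=k\,S_q,\qquad k>0,\quad 0<q\le1 .
\end{equation}

\emph{Step 2: an additive scale always exists.} Now let $\Phi$ be arbitrary. Let $\alpha$ and $\tilde\alpha$ refine a list $\alpha_0$ of mass $m>0$, and let $\beta$ refine $\beta_0$. We claim that
\begin{equation}\label{sign}
\mathrm{sgn}\,[S(\alpha,\beta)-S(\tilde\alpha,\beta)]\ \text{ does not depend on }\beta .
\end{equation}
If the difference vanishes at $\beta_0$, it vanishes at $\beta$ by (\ref{disj}). If $S(\alpha,\beta_0)<S(\tilde\alpha,\beta_0)$, consider the refinements of $\alpha$ with entries
\begin{equation}\label{path}
\alpha_i\big[(1-\lambda)\delta_{j1}+\lambda\tilde\alpha_j/m\big],\qquad0\le\lambda\le1 .
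\end{equation}
They lead continuously from $\alpha$ to a refinement of $\tilde\alpha$. Some proper refinement $\alpha'$ of $\alpha$ therefore has $S(\alpha',\beta_0)=S(\tilde\alpha,\beta_0)$. Then $S(\alpha,\beta)<S(\alpha',\beta)=S(\tilde\alpha,\beta)$, which proves (\ref{sign}).

For a distribution $p$, put $z(p)=S(p/3,\frac13,\frac13)$. After padding with zeros, any two distributions are joined by a segment. The range of $z$ is thus a nondegenerate interval $I$, with least element $z_0=z(1)$. By (\ref{sign}), for any three distributions,
\begin{equation}
S\Big(\frac{p}{3},\frac{p'}{3},\frac{p''}{3}\Big)=\Psi\big(z(p),z(p'),z(p'')\big),
\end{equation}
where $\Psi$ increases strictly in each variable. Also by (\ref{sign}), the order that $\Psi$ induces on any two variables does not depend on the third. In each variable $\Psi$ is monotone with an interval as its range, hence continuous. Monotonicity then makes it jointly continuous.

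Debreu's theorem \cite{Debreu,Wakker} states that a function on $I^3$ with these properties equals $F(\varphi_1(z_1)+\varphi_2(z_2)+\varphi_3(z_3))$, with $\varphi_i$ continuous and $F$ strictly increasing. Normalize $\varphi_i(z_0)=0$. When two arguments equal $z_0$, $\Psi$ equals the third, so each $\varphi_i$ coincides with $F^{-1}$ on $I$. Therefore $S^*=F^{-1}\circ z$ obeys \textbf{C0}, and
\begin{equation}\label{three}
S\Big(\frac{p}{3},\frac{p'}{3},\frac{p''}{3}\Big)=F\big(S^*(p)+S^*(p')+S^*(p'')\big).
\end{equation}

The range $J$ of $S^*$ is an interval with least element $0$. Apply (\ref{disj}) to $(p/3,\frac13,\frac13)$, with $A$ and $B$ splitting one of the last two entries each. By (\ref{three}), for all $v,x,y\in J$,
\begin{equation}\label{Phi}
\Phi\big(F(v+x),F(v+y),F(v)\big)=F(v+x+y).
\end{equation}

Now take any composite $AEB$. Replace $w$ by $(w/3,\frac13,\frac13)$, with $A$ and $B$ deterministic in the two new states. By \textbf{C1} the couplings are unchanged, so
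\begin{equation}
z(AEB)=\Phi\big(z(AE),z(EB),z(E)\big).
\end{equation}
The numbers $v=S^*(E)$, $x=S^*(AE)-v$ and $y=S^*(EB)-v$ lie in $J$. Equation (\ref{Phi}) then shows that $S^*$ satisfies (\ref{add}). By Step 1, $S^*=kS_q$ with $0<q\le1$, and for trivial $E$,
\begin{equation}\label{Gadd}
S_q\big(\Gamma(p,r)\big)=S_q(p)+S_q(r).
\end{equation}

\emph{Step 3: return to $S$.} Let $r=(\frac13,\frac13,\frac13)$, and let $\pi^1,\pi^2,\pi^3$ be the columns of $\Gamma(p,r)$. Equations (\ref{chain}) and (\ref{Gadd}) give $\sum_jS_q(3\pi^j)=3^qS_q(p)$. Evaluating $S(\Gamma(p,r))$ by (\ref{C2}) and by (\ref{three}), we find
\begin{equation}
\Phi\big(S(p),S(r),0\big)=F\big(3^qk\,S_q(p)\big).
\end{equation}
Equal values of $S$ therefore imply equal values of $S_q$. If $S(p)<S(\tilde p)$, the path (\ref{path}) gives a proper refinement $p'$ of $p$ with $S(p')=S(\tilde p)$, whence $S_q(p)<S_q(p')=S_q(\tilde p)$. Thus $S=G(S_q)$ with $G$ strictly increasing. It maps $[0,\infty)$ onto an interval, so it is continuous.

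\emph{Step 4: existence.} Conversely, (\ref{Gadd}) and (\ref{chain}) imply (\ref{add}) for $S_q$, and hence \textbf{C2} for any such $G(S_q)$. It remains to find a rule obeying (\ref{Gadd}). For $q=1$ the product is the only one. For $0<q<1$ we need a coupling $\pi$ at which
\begin{equation}
d(\pi)=Z_q(\pi)-Z_q(p)-Z_q(r)+1
\end{equation}
vanishes. The product has $d=[Z_q(p)-1][Z_q(r)-1]\ge0$.

Cut $[0,1]$ into consecutive intervals of lengths $p_i$, and again into intervals of lengths $r_j$. The lengths $\pi^*_{ij}$ of the overlaps form the standard monotone coupling. For lists of any common mass $m$ we claim that
\begin{equation}\label{NW}
Z_q(\pi^*)\le Z_q(p)+Z_q(r)-m^q .
\end{equation}
Use induction on the number of positive entries, the case $m=0$ being trivial. Let the first positive entries of the two lists be $a\le b$, and remove the initial segment of length $a$. The induction hypothesis gives
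\begin{align}
Z_q(\pi^*)\le{}&Z_q(p)+Z_q(r)\nonumber\\
&-b^q+(b-a)^q-(m-a)^q .
\end{align}
Since $b\le m$, concavity gives $m^q-(m-a)^q\le b^q-(b-a)^q$, and (\ref{NW}) follows. Thus $d(\pi^*)\le0$, and we may define
\begin{equation}\label{rule}
\Gamma_q(p,r)=(1-\lambda)\,p\otimes r+\lambda\,\pi^*,
\end{equation}
with $\lambda$ the smallest number in $[0,1]$ for which $d=0$.

The four steps prove our main result.
\begin{description}
\item[R1 (Classification)]
A pair $(S,\Gamma)$ satisfies \textbf{C0}--\textbf{C2} for some $\Phi$ if and only if
\begin{equation}\label{main}
S=G(S_q),\qquad 0<q\le1,
\end{equation}
where $G$ is continuous and strictly increasing, $G(0)=0$, and $\Gamma$ obeys (\ref{Gadd}). Every $q\in(0,1]$ occurs.
\end{description}

The entropy (\ref{main}) is additive exactly when $G(x+y)=G(x)+G(y)$, that is, when $S=kS_q$. Define the effective number of microstates by $S_q(p)=\ln_qW$. This is Hill's number \cite{Hill}, and it is the ordinary count when $p$ is uniform. Equation (\ref{Gadd}) now reads
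\begin{equation}
W_{AB}=e_q(\ln_qW_A+\ln_qW_B),
\end{equation}
so \textbf{P1*} and \textbf{P2*} have both been recovered.

The index is fixed by the correlation $\rho$ that the rule gives to two fair coins. By (\ref{coin}),
\begin{equation}\label{qrho}
2^q+2^{1-q}\big[(1+\rho)^q+(1-\rho)^q\big]=4 .
\end{equation}
If $\rho=0$, this says $(2^q-2)^2=0$. The independence of this one pair thus forces $q=1$ and the independence of all pairs. Otherwise $q$ is the unique root in $(0,1)$. An equivalent relation appears in \cite{Tsallis04} as the condition for a given $S_q$ to be additive.

The universality in \textbf{C1} cannot be dropped. Take $0<q<q'<1$ and let the coupling depend on $w_e$. The interpolation (\ref{rule}) can then make $w_e^{\,q}S_q+w_e^{\,q'}S_{q'}$ additive in each state $e$. By (\ref{chain}), $S_q+S_{q'}$ would satisfy (\ref{add}) without having the form (\ref{step1}).

\section{Solving the additivity problem for $N$ subsystems}

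Let $\Gamma$ obey (\ref{Gadd}), and prescribe a distribution $p^{(n)}$ for a system $X_n$ at each site $n\in\mathbb Z$. We build a joint distribution $P_{[i,j]}$ for each block of consecutive sites by induction on its length. The gluing scheme is the one used for vine copulas \cite{BC}.

Start with $P_{[i,i]}=p^{(i)}$. Suppose that all blocks shorter than $[i,j]$ have been given mutually consistent distributions. Set
\begin{equation}
A=X_i,\quad E=(X_{i+1},\dots,X_{j-1}),\quad B=X_j,
\end{equation}
with $E$ trivial if $j=i+1$. The distributions $P_{[i,j-1]}$ and $P_{[i+1,j]}$ agree on $E$, so they supply $w$, $p^e$ and $r^e$. Define $P_{[i,j]}$ by (\ref{C1}). It has both as marginals, so consistency is preserved. By (\ref{add}), the block entropies satisfy
\begin{align}
S_q[i,j]={}&S_q[i,j-1]+S_q[i+1,j]\nonumber\\
&-S_q[i+1,j-1].
\end{align}
Additivity therefore passes from the shorter blocks to $[i,j]$. Kolmogorov's extension theorem gives a distribution for the infinite chain, and the construction commutes with shifts. We have proved:
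\begin{description}
\item[R2 (Additivity at every size)]
For every $q\in(0,1]$ and any $p^{(n)}$, there is an infinite chain with these marginals such that
\begin{equation}\label{blocks}
S_q(X_i,\dots,X_j)=\sum_{n=i}^jS_q(p^{(n)})
\end{equation}
for all $i\le j$. It is translation invariant if the $p^{(n)}$ are equal.
\end{description}

This supplies the $N$-system probabilities asked for in \cite{Tsallis04}. For equal nontrivial subsystems and $q<1$,
\begin{equation}\label{WN}
W(N)=\big[N\,W(1)^{1-q}-(N-1)\big]^{1/(1-q)}
\end{equation}
holds exactly for every $N$. The effective number is needed here. If two nested blocks were both uniform on their supports, the ratio of their counts would be an integer, whereas $W(N+1)/W(N)$ tends to one from above.

The restriction to blocks cannot simply be removed either. Suppose that $N$ systems share a nontrivial distribution $p$ on $m$ states, and that $S_q$, with $q<1$, is additive on \emph{every} subset. Each subset of size $n$ then has $Z_q=1+cn$, where $c=Z_q(p)-1>0$. Its Shannon entropy $H$ is at most its R\'enyi entropy of order $q$, so
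\begin{equation}
H\le n\eta_n,\qquad\eta_n=\frac{\ln(1+cn)}{(1-q)\,n}.
\end{equation}
Fix $n$ so large that $m^2(2\eta_n)^q<c$, and suppose $N>n+m^{m^n}$.

We condition on a few variables, as in entropic proofs of de Finetti's theorem \cite{BGK}. Choose $n$ systems one at a time, each with the largest conditional entropy given those already chosen, and call their joint state $Y$. For any other system, $H(X_j|Y)$ is at most each of the $n$ increments, whose sum is $H(Y)$. So $H(X_j|Y)\le\eta_n$.

Every distribution $r$ satisfies $1-\max r\le-\ln\max r\le H(r)$. The best guess of $X_j$ from $Y$ thus fails with probability at most $\eta_n$. There are at most $m^{m^n}$ guessing functions, so two systems share one, and their states differ with probability at most $2\eta_n$. Bounding the diagonal of their joint distribution by $p$ gives
\begin{equation}
1+2c\le1+c+m^2(2\eta_n)^q,
\end{equation}
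contrary to the choice of $n$. Hence $N\le n+m^{m^n}$. In particular, a finite $N_{\max}$, as found in \cite{TGS}, occurs in every consistent permutation-symmetric model that is exactly additive with $q<1$.

\section{Most probable distributions and the zeroth law}

Give each of $N$ systems finitely many energy levels $\varepsilon_i^{(n)}$, not all equal, the lowest being $\varepsilon_0^{(n)}=0$. Let the systems exchange energy while remaining correlated by the rule $\Gamma$. The accessible states are the chains just constructed, labeled by their marginals. Both the entropy (\ref{blocks}) and the ordinary mean energy
\begin{equation}
U=\sum_nU_n=\sum_{n,i}p_i^{(n)}\varepsilon_i^{(n)}
\end{equation}
are additive on all these states, in or out of equilibrium.

Fix $U$ strictly between its extreme values. The entropy is strictly concave in the marginals and has infinite slope where a probability vanishes. Its maximum is therefore unique and interior. For $q<1$ it is characterized by
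\begin{equation}\label{Lag}
\frac{q}{1-q}\,\big(p_i^{(n)}\big)^{q-1}=\lambda_n+\gamma\,\varepsilon_i^{(n)},
\end{equation}
with one multiplier $\gamma$ for all systems.

For each $n$, (\ref{Lag}) is also the condition for system $n$ alone to have maximal entropy $s_n(U_n)$ at its own energy. The multiplier of that problem is unique, so the concave function $s_n$ is differentiable and $1/T_n\equiv s_n'(U_n)=\gamma$. Thus systems in internal equilibrium are in mutual equilibrium if and only if
\begin{equation}
T_1=T_2=\dots=T_N .
\end{equation}
Each $T_n$ depends on one system only, so equilibrium is transitive. Nauenberg's objection \cite{Nauenberg} was answered in \cite{LB} by postulating additivity. That answer now rests on normalized joint probabilities, for any number of unlike systems.

Solving (\ref{Lag}) gives the familiar maximizer for linear constraints \cite{Tsallis88},
\begin{equation}
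p_i=p_0\big[1+(1-q)\beta\varepsilon_i\big]^{-\frac1{1-q}},\qquad\beta=\frac{p_0^{\,1-q}}{q\,T}.
\end{equation}
With kinetic energies as levels, this has the shape of the fat-tailed velocity law of \cite{LB}, with the same $q$ as in the composition law. For $q<1$, however, the quantity equalized by thermal contact is $T$, and the shape parameter $\beta$ generally differs from $1/T$.

In summary, the $q$-logarithm, the $q$-product, the additive scale and the range $0<q\le1$ all follow from postulates that mention none of them. The results concern finite state spaces, and they constrain the correlation rule only through (\ref{Gadd}). Which dynamics generate such a rule is not addressed here.

\appendix

\section{Trace Form of the Entropy}\label{appA}

That branching entropies have a trace form is due to Ng \cite{Ng}. We give a short proof that also yields a continuous $g$. Under (\ref{add}), Eq.~(\ref{disj}) says that splitting an entry $x+y$ into $x$ and $y$ raises $S$ by
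\begin{equation}
\Delta(x,y)=S(x,y,1-x-y)-S(x+y,1-x-y),
\end{equation}
whatever the other entries are. The function $\Delta$ is continuous and vanishes if $xy=0$. Let $u_N$ be uniform on $N$ states, and define
\begin{equation}
g_N\Big(\frac nN\Big)=\frac nN\,S(u_N)-\sum_{j=1}^{n-1}\Delta\Big(\frac jN,\frac1N\Big).
\end{equation}
If all entries of $p$ are multiples of $1/N$, splitting them into pieces $1/N$ shows that $S(p)=\sum_ig_N(p_i)$. Hence $g_N(0)=g_N(1)=0$, and $\Delta(x,y)=g_N(x)+g_N(y)-g_N(x+y)$ on this grid.

For functions $f$ vanishing at $0$ and $1$, define
\begin{equation}
\mathcal Tf(x)=\begin{cases}
\frac12[f(2x)+\Delta(x,x)],&x\le\frac12,\\[3pt]
\Delta(x,\bar x)-\frac12[f(2\bar x)+\Delta(\bar x,\bar x)],&x\ge\frac12,
\end{cases}
\end{equation}
where $\bar x=1-x$. The two branches agree at $1/2$, and $\mathcal Tf$ vanishes at $0$ and $1$. The map $\mathcal T$ preserves continuity and contracts the supremum norm by a factor $1/2$, so it has a continuous fixed point $g$. It is also a contraction on each grid, where $g_N$ is a fixed point. Thus $g=g_N$ on the grid. The formula $S(p)=\sum_ig(p_i)$ holds for rational $p$, and by continuity for all $p$.

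\section{Common Zeros of the Functions $D$}\label{appB}

Let $s=\sigma+i\tau$, with $\sigma>0$, be a zero of (\ref{D}) for all $\mu,\nu$. By conjugation we may take $\tau\ge0$, and we set $0^s=0$. The entries of $\pi$ can be written as
\begin{equation}
\nu y,\quad\nu(1-y),\quad\mu-\nu y,\quad1-\mu-\nu(1-y),
\end{equation}
with an unknown $y=y(\mu,\nu)\in[0,1]$. Fix $\mu$ and let $\nu=e^{-\ell}\to0$. Uniformly in $y$,
\begin{align}
D(s)&=\nu^sh(y)+s\nu L(y)+O(\nu^2),\nonumber\\
h(y)&=y^s+(1-y)^s-1,\nonumber\\
L(y)&=1-y\mu^{s-1}-(1-y)(1-\mu)^{s-1}.
\end{align}
The condition $D(s)=0$ becomes
\begin{equation}\label{key}
h(y)=-s\,e^{-(1-\sigma)\ell}e^{i\tau\ell}\,[L(y)+o(1)].
\end{equation}
The function $h$ is continuous on $[0,1]$, analytic on $(0,1)$, and $h(0)=0$. We exclude three cases.

\emph{(i) $\sigma>1$.} Take $\mu=1/2$, so that $L=1-2^{1-s}\ne0$. The right side of (\ref{key}) diverges, while the left side is bounded.

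\emph{(ii) $\sigma=1$, $\tau>0$.} Choose $\mu$ with $\mu^{i\tau}\ne1$ and $(1-\mu)^{i\tau}\ne1$. Then $\mathrm{Re}\,L>0$ on $[0,1]$. For $\theta\in[0,2\pi)$ take $\ell=(\theta+2\pi n)/\tau$ with $n\to\infty$, and let $y_\theta$ be a limit point of the corresponding $y$. Then
\begin{equation}
h(y_\theta)=-s\,e^{i\theta}L(y_\theta).
\end{equation}
Since $L\neq0$, different $\theta$ give different $y_\theta$. The real-analytic function $|h|^2-|sL|^2$ has uncountably many zeros in $(0,1)$, so it vanishes identically. Letting $y\to0$ gives $L(0)=0$, a contradiction.

\emph{(iii) $0<\sigma<1$, $\tau>0$.} Take $\mu=1/2$ and put $\kappa=-s(1-2^{1-s})\ne0$. Then
\begin{equation}\label{spiral}
h(y)=\kappa\,e^{-(1-\sigma)\ell}e^{i\tau\ell}\,[1+o(1)].
\end{equation}
As $h(y)=h(1-y)$, we may assume $y\le1/2$. Near zero, $h(y)=y^s[1+O(y^{1-\sigma})]$. So $h$ has finitely many zeros in $[0,1/2]$.

Fix integers $n_k\to\infty$ along which $e^{2\pi in_k/\sigma}$ converges, say to $\omega$. For real $\theta$ take $\ell_k=(\theta+2\pi n_k)/\tau$. By (\ref{spiral}), a subsequence of the corresponding $y$ tends to a zero $y_0$ of $h$, with $y\ne y_0$.

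If $y_0>0$, then $h(y)\sim b\,(y-y_0)^j$ with a constant $b\ne0$ and an integer $j$ determined by $y_0$. Equation (\ref{spiral}) forces $\kappa e^{i\theta}/b$ to be real. This allows only countably many $\theta$.

If $y_0=0$, the moduli in (\ref{spiral}) give
\begin{equation}
\sigma\ln y=\ln|\kappa|-(1-\sigma)\ell+o(1),
\end{equation}
and the phases give $e^{i\tau(\ln y-\ell)}\to\kappa/|\kappa|$. Eliminating $\ln y$,
\begin{equation}
e^{i\theta/\sigma}\,\omega=|\kappa|^{1+i\tau/\sigma}/\kappa .
\end{equation}
This too allows only countably many $\theta$. Since $\theta$ was an arbitrary real number, we have a contradiction.

Only $\tau=0$ with $0<\sigma\le1$ remains, as claimed.

\end{document}
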